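\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\N}{{\mathcal N}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\gb}{{\mathfrak b}}
\newcommand{\gd}{{\mathfrak d}}
\newcommand{\fP}{{\mathbf P}}
\newcommand{\fQ}{{\mathbf Q}}
\newcommand{\fS}{{\mathbf S}}
\newcommand{\fE}{{\mathbf E}}
\newcommand{\fL}{{\mathbf L}}
\newcommand{\fB}{{\mathbf B}}
\newcommand{\fC}{{\mathbf C}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\cov}{\operatorname{\mathsf{cov}}}
\newcommand{\non}{\operatorname{\mathsf{non}}}
\newcommand{\cof}{\operatorname{\mathsf{cof}}}
\newcommand{\suc}{\operatorname{\mathsf{succ}}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\rest}{{\mathord{\restriction}}}
\newcommand{\cat}{{}^\frown}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\Rcat}{\sqsubseteq^{\mathsf{cat}}}
\newcommand{\Runb}{\sqsubseteq^{\mathsf{unb}}}
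\newcommand{\Req}{\sqsubseteq^{\mathsf{eq}}}
\newcommand{\Rout}{\sqsubseteq^{\mathsf{out}}}
\newcommand{\Rmu}{\sqsubseteq^{\mu}}
\newcommand{\Rbeta}{\sqsubseteq^{\beta}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{The Borel Conjectures and the Cicho\'n diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all assignments of $\aleph_1$ and $\aleph_2$ to the
Cicho\'n diagram that are consistent with the Borel Conjecture, with the
Dual Borel Conjecture, with both, and with the countability of all null
additive sets. In particular, the Dual Borel Conjecture is consistent
with every admissible assignment in which $\cov(\N)<\gd$.
\end{abstract}
\maketitle

\section{Introduction}
We work in the group $2^\omega$ with coordinatewise addition and Haar
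measure $\mu$. The ideals of null and of meager sets are denoted by $\N$
and $\M$. Their cardinal invariants, together with the bounding number
$\gb$ and the dominating number $\gd$, form the Cicho\'n diagram, in
which an arrow stands for $\leq$:
$$\begin{array}{ccccccc}
\cov(\N)&\to&\non(\M)&\to&\cof(\M)&\to&\cof(\N)\\
&&\uparrow&&\uparrow&&\\
\uparrow&&\gb&\to&\gd&&\uparrow\\
&&\uparrow&&\uparrow&&\\
\add(\N)&\to&\add(\M)&\to&\cov(\M)&\to&\non(\N)
\end{array}$$
An assignment of the values $\aleph_1$ and $\aleph_2$ to these ten
cardinals is \emph{admissible} if it respects the arrows and the
equations $\add(\M)=\min\{\gb,\cov(\M)\}$ and
$\cof(\M)=\max\{\gd,\non(\M)\}$. There are 23 such assignments and all
of them are consistent, see \cite{BJS} and \cite{BJ}, chapter 7.

\begin{definition}
A set $X\subseteq 2^\omega$ is called
\begin{enumerate}
\item strong measure zero (strongly meager) if no meager (null) set $H$
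  satisfies $X+H=2^\omega$,
\item meager additive (null additive) if $X+H$ is meager (null) whenever
  $H$ is.
\end{enumerate}
\end{definition}

The Borel Conjecture says that all strong measure zero sets are
countable. The Dual Borel Conjecture says the same about strongly meager
sets.

Improving a theorem of Rothberger, Bartoszy\'nski \cite{Bar} constructed
an uncountable meager additive set from $\gb=\aleph_1$ and an uncountable
null additive set from $\gd=\aleph_1$. Since $X+H$ is a union of $|X|$
translates of $H$, we have the following implications in $\ZFC$:
\begin{equation}\tag{$\ast$}
\begin{array}{lcl}
\text{Borel Conjecture}&\Longrightarrow&\cov(\M)=\aleph_1<\gb,\\
\text{Dual Borel Conjecture}&\Longrightarrow&\cov(\N)=\aleph_1<\gd,\\
\text{all meager additive sets are countable}&\Longrightarrow&
  \add(\M)=\aleph_1<\gb,\\
\text{all null additive sets are countable}&\Longrightarrow&
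  \add(\N)=\aleph_1<\gd.
\end{array}
\end{equation}
We prove that this list is complete, even if several of the four
statements are assumed together.

\begin{theorem}\label{main}
Every admissible assignment is realized in a model of $\ZFC$ in which
\begin{enumerate}
\item the Borel Conjecture holds iff $\cov(\M)<\gb$,
\item the Dual Borel Conjecture holds iff $\cov(\N)<\gd$,
\item all meager additive sets are countable iff $\add(\M)<\gb$,
\item all null additive sets are countable iff $\add(\N)<\gd$.
\end{enumerate}
\end{theorem}

Thus exactly four assignments are compatible with the Borel Conjecture,
nine with its dual, two with both, and fifteen with the countability of
null additive sets. Any model of $\ZFC$ determines an admissible
assignment, if we write $\aleph_2$ for every value above $\aleph_1$. So
a Boolean combination of statements ``${\mathfrak x}=\aleph_1$'', with
${\mathfrak x}$ in the diagram, follows from some of the left-hand sides
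of $(\ast)$ only if it follows from the corresponding right-hand sides.

Several individual models were known. The Borel Conjecture holds in the
Laver model \cite{Lav}, in the Mathias model (\cite{BJ}, chapter 8), and
after adding random reals to the Laver model \cite{JSW}. The Dual Borel
Conjecture holds in the Cohen model \cite{Car} and after other finite
support iterations \cite{Paw90}, all of which make $\cov(\M)$ large.
Bartoszy\'nski and Shelah \cite{BS} obtained it together with
$\non(\N)=\aleph_1$. Goldstern, Kellner, Shelah and Wohofsky \cite{GKSW}
proved the joint consistency of the two conjectures with a generically
chosen iteration, and Goto \cite{Goto} recently derived it from a
stronger consistency result, using ultralaver forcing. Cie\'slak
\cite{Cie} showed that null additive sets are countable after an
iteration of Miller forcing, with or without random reals.

Our models come from a single construction. Let $\fB$, $\fC$ and $\fL$
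be random, Cohen and Laver forcing. Three more tree forcings $\fQ$,
$\fS$ and $\fE$ are defined in sections \ref{sec:trees} and \ref{sec:E}.

\begin{theorem}\label{iter}
Assume the continuum hypothesis and let
$\A\subseteq\{\fB,\fL,\fE,\fC,\fS\}$. Force with a countable support
iteration of length $\omega_2$ whose iterands are the members of
$\A\cup\{\fQ\}$, each used cofinally often. Then in the extension
$2^{\aleph_0}=\aleph_2$ and
\begin{enumerate}
\item all null additive sets are countable, $\add(\N)=\aleph_1$ and
  $\gd=\aleph_2$,
\item the Dual Borel Conjecture holds iff $\cov(\N)=\aleph_1$ iff
  $\fB\notin\A$,
\item $\gb=\aleph_1$ iff $\fL\notin\A$,
\item $\non(\M)=\aleph_1$ iff $\fB,\fL,\fE\notin\A$,
\item $\cov(\M)=\aleph_1$ iff $\fC\notin\A$,
\item $\non(\N)=\aleph_1$ iff $\fC,\fS\notin\A$,
\item the Borel Conjecture holds iff $\fL\in\A$ and $\fC\notin\A$.
\end{enumerate}
\end{theorem}

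For example, iterating $\fQ$ alone gives the Dual Borel Conjecture with
$\non(\M)=\non(\N)=\aleph_1$. Alternating $\fQ$ with Laver forcing gives
both conjectures. The proof uses no results from \cite{BS}, \cite{GKSW}
or \cite{Goto}.

\section{Preservation of covering sets}
Stronger conditions are smaller. The letter $N$ denotes a countable
elementary submodel of a large $H(\chi)$ that contains the forcing and
the parameters under discussion. Products of countable discrete sets are
identified with closed subsets of $\omega^\omega$. We use the Laver
property in the following form: given a name $\dot z$ for an element of
a ground model product of finite sets, densely many conditions force
$\forall n\ \dot z(n)\in T(n)$ for some $T\in V$ with $|T(n)|\leq n+1$.
The forcing $\fL$ is proper and has this property, see \cite{BJ}.

Consider a closed subset of $\omega^\omega$, whose elements we call
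\emph{codes}, and an increasing sequence of arithmetical relations
$\sq_j$ between codes and reals, with union $\sq$. Assume that each set
$\{f:f\sq_j x\}$ is closed. A real $x$ \emph{covers} a set, or a model,
if $f\sq x$ for all codes $f$ in it. A set $Y$ is \emph{$\sq$-covering}
if every countable set is covered by a member of $Y$. We assume that
such sets exist.

Codes $f^*_1,\dots,f^*_r$ \emph{interpret} names for codes
$\dot f_1,\dots,\dot f_r$ below $p$ if there are conditions
$p\geq p^0\geq p^1\geq\cdots$ with
$p^k\Vdash\dot f_e\rest k=f^*_e\rest k$ for all $e$ and $k$. If $p$, the
names and the codes are in $N$, then such a sequence can be found in $N$.

\begin{definition}
A forcing $\fP$ weakly preserves $\sq$ if whenever $x$ covers $N$ and
$p\in\fP\cap N$, some $N$-generic $q\leq p$ forces that $x$ covers
$N[G]$.

It preserves $\sq$ if, given in addition $f^*_1,\dots,f^*_r\in N$ that
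interpret $\dot f_1,\dots,\dot f_r\in N$ below $p$, we can choose $q$ so
that it forces $\dot f_e\sq_j x$ whenever $f^*_e\sq_j x$.
\end{definition}

We need Shelah's first preservation theorem, in the form proved by
Goldstern and Kellner.

\begin{theorem}[\cite{Sh98}, XVIII.3, and \cite{GK}]\label{pres}
A countable support iteration of proper forcings that preserve $\sq$ has
a dense subforcing that preserves $\sq$.
\end{theorem}

As usual, the theorem relativizes to a real parameter from the ground
model, which is then put into $N$. It follows that \emph{a $\sq$-covering
set $Y$ remains $\sq$-covering after such an iteration}. Indeed, put a
condition and a sequence of names for codes into $N$, and take $x\in Y$
that covers $N$.

Fix the following sequences for the rest of the paper:
$$w_0=2,\quad d_n=w_n^{\,n+1},\quad g_n=2^{2^{d_n}},\quad
h_n=g_n^{\,n+1},\quad w_{n+1}=w_nh_n.$$
They satisfy
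$$w_n\geq 2^{2^n},\qquad \prod_{i<n}h_i\leq w_n,\qquad
\prod_{i\leq n}g_i\leq g_n^2,\qquad 2^{n+2}\leq g_n.$$
Let $Z_n=\{0,1\}^{d_n}$, a vector space over the two-element field, and
let $Z=\prod_nZ_n$. Note that $Z_n$ has $g_n$ subsets. For
$1\leq c\leq n$ divide $d_n$ into consecutive intervals of length
$w_n^c$, and call them \emph{$c$-blocks}.

\begin{definition}\label{open}
Define the following relations.
\begin{enumerate}
\item For $x\in2^\omega$ and $f:2^{<\omega}\to2^{<\omega}$ with
  $s\subseteq f(s)$ for all $s$, let $f\Rcat_jx$ if
  $f(x\rest n)\subseteq x$ for some $n\leq j$.
\item For $x,f\in\omega^\omega$ let $f\Runb_jx$ if $f(n)<x(n)$ for some
  $n\leq j$.
\item For $x,z\in Z$ and $c\geq1$ let $(c,z)\Req_jx$ if $x(n)$ and
  $z(n)$ agree on a $c$-block for some $n\in[c,j]$.
\item For $x\in Z$, $c\geq1$ and a sequence of sets $S(n)\subseteq Z_n$
  with $|S(n)|\leq w_n^c$, let $(c,S)\Rout_jx$ if $x(n)\notin S(n)$ for
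  some $n\in[c,j]$.
\end{enumerate}
\end{definition}

In each case a Cohen real over $N$ covers $N$. A $\Rcat$-covering set is
not meager, and a $\Runb$-covering set is unbounded. We call these four
relations \emph{open}, because each set $\{f:f\sq_jx\}$ is also open in
the space of codes.

\begin{lemma}\label{openlemma}
Let $\sq$ be an open relation and $\fP$ a forcing.
\begin{enumerate}
\item If $\fP$ weakly preserves $\sq$, then it preserves $\sq$.
\item Suppose that for every $N$, every $p\in\fP\cap N$ and all dense
  subsets $D_0,D_1,\dots$ of $\fP\cap N$, not necessarily in $N$, some
  $q\leq p$ forces that $G$ meets every $D_n$. Then $\fP$ is proper and
  preserves $\sq$. In particular, $\fC$ preserves $\sq$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x$ cover $N$, and suppose that $\langle p^k:k\in\omega\rangle\in N$
witnesses that $f^*$ interprets $\dot f$. There is a least $j$ with
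$f^*\sq_jx$. By openness, $p^k\Vdash\dot f\sq_jx$ for all large $k$. To
get (1), apply weak preservation to such a $p^k$.

The same observation shows that for each name $\dot f\in N$ for a code,
the conditions in $\fP\cap N$ that force $\dot f\sq x$ are dense in
$\fP\cap N$. To get (2), apply the assumption to these sets and to the
sets $D\cap N$, where $D\in N$ is dense.
\end{proof}

The assumption in (2) is Shelah's strong properness (\cite{Sh98},
chapter IX). Say that $\fP$ is \emph{$w$-bounding} if for every
$z\in\prod_ng_n$ in the extension there is $T\in V$ such that
$|T(n)|\leq w_n$ and $z(n)\in T(n)$ for all $n$. This follows from the
Laver property.

\begin{lemma}\label{bounding}
\begin{enumerate}
\item Proper $\omega^\omega$-bounding forcings preserve $\Runb$.
\item Proper $w$-bounding forcings preserve $\Req$ and $\Rout$.
\item $\fB$ preserves $\Rout$.
\end{enumerate}
\end{lemma}
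\begin{proof}
Let $x$ cover $N$. We check that every $N$-generic condition forces that
$x$ covers $N[G]$.

(1) Each function in $\omega^\omega\cap N[G]$ lies below one from $N$.

(2) Let $(c,z)\in N[G]$ be a code for $\Req$. There is $T\in N$ with
$z(n)\in T(n)\subseteq Z_n$ and $|T(n)|\leq w_n$. A $(c+1)$-block
consists of $w_n$ many $c$-blocks. So there is $z^*\in Z\cap N$ such that
for all $n>c$ and $u\in T(n)$, every $(c+1)$-block contains a $c$-block
on which $z^*(n)$ agrees with $u$. Then $(c+1,z^*)\Req x$ implies
$(c,z)\Req x$.

Let $(c,S)\in N[G]$ be a code for $\Rout$. There is $T\in N$ such that
$S(n)\in T(n)$, where $T(n)$ consists of at most $w_n$ subsets of $Z_n$,
each of size at most $w_n^c$. Put $S^*(n)=\bigcup T(n)$. Then
$(c+1,S^*)\Rout x$ implies $(c,S)\Rout x$.

(3) Let $\dot S\in N$ be such that $(c,\dot S)$ is forced to be a code.
Let $S^*(n)$ be the set of those $u\in Z_n$ for which the event
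``$u\in\dot S(n)$'' has measure at least $1/w_n$. Then
$|S^*(n)|\leq w_n^{c+1}$. Since $(c',S^*)\Rout x$ for all $c'>c$, we have
$x(n)\notin S^*(n)$ for infinitely many $n$. Hence the event
``$\forall n\geq c\ x(n)\in\dot S(n)$'' is null.
\end{proof}

\section{Outer measure and strong measure zero}
We introduce two more relations. Their codes are closed under averaging,
which lets us treat them together.

\begin{definition}
Let $\Omega^\mu_m$ be the family of clopen subsets of $2^\omega$ of
measure at most $2^{-m}$. For a strictly increasing
$\beta\in\omega^\omega$ let
$\Omega^\beta_m=\{[s]:s\in2^{\beta(m)}\}$.

In either case let $K_m$ be the countable set of rational convex
combinations of characteristic functions of members of $\Omega_m$. A code
is a pair $(c,\varphi)$ with $c\geq1$ and $\varphi\in\prod_mK_m$. For
$x\in2^\omega$ let
$$(c,\varphi)\sq_jx\iff\forall m\geq j\ \ m^c\varphi_m(x)\leq1.$$
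The resulting relations are denoted by $\Rmu$ and $\Rbeta$.
\end{definition}

We have $\int\varphi_m\,d\mu\leq2^{-m}$. By Markov's inequality and the
Borel--Cantelli lemma, $(c,\varphi)\sq x$ for almost all $x$. On the
other hand, every null set is contained in a set
$\{x:\exists^\infty m\ x\in O_m\}$ with $O_m\in\Omega^\mu_m$ (see
\cite{Bar}). So $x$ covers $N$ for $\Rmu$ iff $x$ is random over $N$, and
a $\Rmu$-covering set is not null.

By the theorem of Galvin, Mycielski and Solovay (see \cite{BJ},
chapter 8), $X$ has strong measure zero iff for every strictly increasing
$\gamma\in\omega^\omega$ there are $s_n\in2^{\gamma(n)}$ such that each
$x\in X$ extends infinitely many $s_n$.

\begin{lemma}\label{smz}
A set $X\subseteq2^\omega$ fails to have strong measure zero iff it is
$\Rbeta$-covering for some $\beta$.
\end{lemma}
\begin{proof}
Suppose that $X$ is $\Rbeta$-covering and $s_m\in2^{\beta(m)}$. Let
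$\varphi_m$ be the characteristic function of $[s_m]$. Any $x\in X$ with
$(1,\varphi)\Rbeta x$ extends only finitely many $s_m$.

Conversely, let $\gamma$ witness that $X$ does not have strong measure
zero, and put $\beta(m)=\gamma(2^{m+1})$. Let $(c_e,\varphi^e)$,
$e\in\omega$, be codes. The values of $\varphi^e_m$ on the sets $[s]$,
$s\in2^{\beta(m)}$, add up to $1$. Therefore
$$U^e_m=\{s\in2^{\beta(m)}:m^{c_e}\varphi^e_m>1\text{ on }[s]\}$$
has at most $m^{c_e}$ elements. Choose $U_m\subseteq2^{\beta(m)}$ of size
at most $2^m$ such that for each $e$ we have $U^e_m\subseteq U_m$ for
almost all $m$. Choose $s_n\in2^{\gamma(n)}$ so that every member of
$U_m$ extends some $s_n$ with $2^m\leq n<2^{m+1}$. Some $x\in X$ extends
only finitely many $s_n$, and this $x$ covers the given codes.
\end{proof}

\begin{lemma}\label{thin}
Let $d\geq1$, let $B\subseteq\omega$ be infinite, and let
$u^a\in\prod_mU_m$ for $a\in[B]^d$, where the sets $U_m$ are finite.
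There is an infinite $B'\subseteq B$ such that
$|\{u^a_m:a\in[B']^d\}|\leq m+1$ for all $m$.
\end{lemma}
\begin{proof}
By Ramsey's theorem choose infinite sets
$B\supseteq B_0\supseteq B_1\supseteq\cdots$ with strictly increasing
minima $b_n=\min B_n$, such that for
$a\in[\{b_0,\dots,b_{n-1}\}\cup B_n]^d$ the sequence $u^a\rest2^{n+1}$
depends only on $a\cap\{b_0,\dots,b_{n-1}\}$. Let
$B'=\{b_n:n\in\omega\}$. If $n$ is least with $m<2^{n+1}$, then $u^a_m$
takes at most $2^n\leq m+1$ values on $[B']^d$.
\end{proof}

Distances between functions are taken in the supremum norm. In the case
of $\Rbeta$ the set $K_m$ is bounded and finite dimensional. Fix a finite
$K^0_m\subseteq K_m$ such that every function in the closure of $K_m$ is
within $2^{-m}$ of a member of $K^0_m$.

\begin{lemma}\label{estimate}
Let $\sq$ be $\Rmu$ or $\Rbeta$, let $x$ cover $N$, and let $c\geq1$.
\begin{enumerate}
\item Suppose that $\langle U^k_m:k,m\in\omega\rangle\in N$, where
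  $U^k_m\subseteq K_m$ and $1\leq|U^k_m|\leq m+1$. Then for all large
  $k$ the following holds: if $m\geq k$ and $\psi$ is within $2^{-m}$ of
  a member of $U^k_m$, then $m^c\psi(x)\leq1$.
\item Suppose that $\langle\varphi^{k,i}:k,i\in\omega\rangle\in N$, where
  each $\varphi^{k,i}$ is a random variable with values in $\prod_mK_m$.
  Then
  $$\lim_{k\to\infty}\ \liminf_{i\to\infty}\
  \Prob\big(\exists m\geq k\ \ m^c\varphi^{k,i}_m(x)>1\big)=0.$$
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\theta_m$ be the average of the members of
$\bigcup_{k\leq m}U^k_m$. For $\psi$ as in the statement,
$\psi(x)\leq2^{-m}+(m+1)^2\theta_m(x)$. Now use $(c+3,\theta)\sq x$.

(2) Let $\bar\varphi^{k,i}_m$ be the expectation of $\varphi^{k,i}_m$. It
is a function in the closure of $K_m$. By Markov's inequality it is
enough to show that $\Phi_k(x)\to0$, where
$$\Phi_k(y)=\liminf_{i\to\infty}\sum_{m\geq k}m^c\bar\varphi^{k,i}_m(y).$$

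{\sc The case of $\Rmu$}. Fatou's lemma gives
$\int\Phi_k\,d\mu\leq\sum_{m\geq k}m^c2^{-m}$, which is summable in $k$.
So $\Phi_k\to0$ outside a null set that belongs to $N$, and $x$ is random
over $N$.

{\sc The case of $\Rbeta$}. Working in $N$, choose
$u^{k,i}_m\in K^0_m$ within $2^{-m}$ of $\bar\varphi^{k,i}_m$. Lemma
\ref{thin} with $d=1$ gives infinite sets $I_k$ such that
$|\{u^{k,i}_m:i\in I_k\}|\leq m+1$. Apply (1) with $c+2$ in place of $c$.
For large $k$ we get $m^c\bar\varphi^{k,i}_m(x)\leq m^{-2}$ whenever
$m\geq k$ and $i\in I_k$. Thus $\Phi_k(x)\leq\sum_{m\geq k}m^{-2}$.
\end{proof}

We now restate preservation of these two relations in the form in which
it will be verified. Fix a forcing, a model $N$ and a real $x$ covering
$N$. A \emph{task} is a nonempty finite list $\tau$ of triples
$(c,\dot\varphi,j)$, where $c\geq1$, $j\in\omega$, and $\dot\varphi\in N$
is a name for an element of $\prod_mK_m$. The task is \emph{met at $m$}
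if $m^c\dot\varphi_m(x)\leq1$ for each of its triples with $j\leq m$.

A condition $p\in N$ is \emph{promising} for $\tau$ if $N$ contains a
decreasing sequence $\langle p^k:k\in\omega\rangle$ below $p$ such that
$p^k$ decides the first $k$ values of each name in $\tau$ and forces that
$\tau$ is met at all $m<k$. An interpretation in $N$ gives such a task:
extend $p$ along the interpreting sequence to decide the exponents, and
take for each $f^*_e$ the least $j$ with $f^*_e\sq_jx$. Therefore
preservation follows from this statement:
\begin{itemize}
\item[$(\dagger)$] if $p$ is promising for $\tau$, then some $N$-generic
  $q\leq p$ forces that $x$ covers $N[G]$ and that $\tau$ is met at
  every $m$.
\end{itemize}

The \emph{majorant} of $\tau$ is the pair $(c,\dot\psi)$, where $c$
exceeds by $1$ the largest exponent in $\tau$ and $\dot\psi_m$ is the
average of the functions $\dot\varphi_m$ in $\tau$. If $m\geq|\tau|$ and
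$m^c\dot\psi_m(x)\leq1$, then $\tau$ is met at $m$.

\begin{lemma}\label{classical}
\begin{enumerate}
\item $\fB$ preserves $\Rmu$ and $\Rbeta$.
\item Proper forcings with the Laver property preserve $\Rbeta$.
\item $\fL$ preserves $\Rmu$.
\end{enumerate}
\end{lemma}
\begin{proof}
We verify $(\dagger)$. Let $\langle p^k:k\in\omega\rangle$ witness that
$p$ is promising for $\tau$, and let $(c,\dot\psi)$ be the majorant.

(1) Regard $\dot\psi$ as a random variable on $p^k$ with the normalized
measure. Apply lemma \ref{estimate}(2), with no dependence on $i$. We get
$k\geq|\tau|$ and a set $q\subseteq p^k$ of positive measure on which
$m^c\dot\psi_m(x)\leq1$ for all $m\geq k$. So $q$ forces that $\tau$ is
met everywhere. It is $N$-generic because $\fB$ is ccc. The same lemma,
applied to a single name $\dot\varphi\in N$ on the whole space, shows
that $(c',\dot\varphi)\sq x$ almost surely for every $c'$. Hence $x$
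covers $N[G]$.

(2) In $N$ choose $q^k\leq p^k$ and sets $U^k_m\subseteq K^0_m$ of size
at most $m+1$, such that $q^k$ forces every $\dot\psi_m$ to be within
$2^{-m}$ of a member of $U^k_m$. By lemma \ref{estimate}(1), for large
$k$ the condition $q^k$ forces that $\tau$ is met everywhere. Let
$q\leq q^k$ be $N$-generic. By genericity, every
$\varphi\in N[G]\cap\prod_mK_m$ is approximated in the same way by a
sequence of sets from $N$. Using lemma \ref{estimate}(1) again, we see
that $x$ covers $N[G]$.

(3) We use a theorem of Judah and Shelah (\cite{JS}, see also
\cite{Paw96} and \cite{BJ}, section 7.3). It says that $\fL$ preserves
the relation given by
$$f\sq^{\mathsf{random}}_jx\iff\forall n\geq j\ \ x\notin f(n),
\qquad f\in\prod_n\Omega^\mu_n.$$
For this relation, too, covering a model means being random over it.

Let $\psi^*\in N$ be the interpretation of $\dot\psi$ given by the
conditions $p^k$. Choose $k\geq|\tau|$ such that $m^c\psi^*_m(x)\leq1$
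for $m\geq2k$, and $2(2n+1)^c4^{-n}\leq2^{-n}$ for $n\geq k$. Put
$\dot f(n)=\emptyset$ for $n<k$, and for $n\geq k$ let
$$\dot f(n)=\{y:m^c\dot\psi_m(y)>1\text{ for some }m\in\{2n,2n+1\}\}.$$
By Markov's inequality $\dot f(n)\in\Omega^\mu_n$. The conditions
$p^{2k+2i}$, $i\in\omega$, interpret $\dot f$ as some $f^*$ with
$f^*\sq^{\mathsf{random}}_0x$. So there is an $N$-generic $q\leq p^{2k}$
that forces $\dot f\sq^{\mathsf{random}}_0x$ and makes $x$ random over
$N[G]$. This $q$ is as required.
\end{proof}

\section{Two forcing notions with infinite splitting}\label{sec:trees}
For a tree $p$ and $t\in p$ let $\suc_p(t)=\{a:t\cat a\in p\}$, and let
$p_t$ consist of the nodes of $p$ comparable with $t$.

Suppose that we are given countable sets $A_n$, and that some infinite
subsets of each $A_n$ are called \emph{large}. The associated forcing
consists of the nonempty trees $p\subseteq\bigcup_k\prod_{n<k}A_n$ in
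which every node has an extension $t$ with $\suc_p(t)$ large. It is
ordered by inclusion. These are versions of Miller forcing of the kind
studied by Sabok and Zapletal \cite{SZ}.

\begin{definition}
\begin{enumerate}
\item For $r\geq d_n$ let $A_{n,r}$ be the set of linear maps from
  $\{0,1\}^r$ onto $Z_n$. The forcing $\fQ$ is associated with
  $A_n=\bigcup_rA_{n,r}$, where $A\subseteq A_n$ is large if
  $$\limsup_{r\to\infty}\frac{|A\cap A_{n,r}|}{|A_{n,r}|}>0.$$
\item The forcing $\fS$ is associated with $A_n=[\omega]^{n+2}$, where
  $A\subseteq A_n$ is large if it contains $[B]^{n+2}$ for some infinite
  $B$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{fusion}
Work with $\fQ$ or $\fS$. Let $\Sigma$ be a nonempty tree of finite
sequences. Suppose that for $\sigma\in\Sigma$ we have a condition
$p^\sigma$, a node $t^\sigma\in p^\sigma$ and a large set
$A^\sigma\subseteq\suc_{p^\sigma}(t^\sigma)$, such that
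$\suc_\Sigma(\sigma)=A^\sigma$ and
$p^{\sigma\cat a}\leq(p^\sigma)_{t^\sigma\cat a}$ for $a\in A^\sigma$.
Then some $q\leq p^{\emptyset}$ forces that there is an infinite branch
of $\Sigma$ along which all $p^\sigma$ belong to $G$.
\end{lemma}
\begin{proof}
Since $t^{\sigma\cat a}$ splits in $p^{\sigma\cat a}$, it extends
$t^\sigma\cat a$. Let $q$ be the set of initial segments of the nodes
$t^\sigma$. Then $\suc_q(t^\sigma)=A^\sigma$, so $q$ is a condition.
Moreover $q\leq p^\emptyset$ and $q_{t^\sigma}\leq p^\sigma$. The generic
branch of $q$ passes through $t^\sigma$ for all $\sigma$ along some
infinite branch of $\Sigma$, and $q_{t^\sigma}\in G$ for these $\sigma$.
\end{proof}

\begin{lemma}\label{treepres}
The forcings $\fQ$ and $\fS$ are proper. They preserve the four open
relations and $\Rbeta$. In addition, $\fQ$ preserves $\Rmu$.
\end{lemma}
\begin{proof}
Given $p\in N$ and dense subsets $D_n$ of the set of conditions in $N$,
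apply lemma \ref{fusion} with $p^\emptyset=p$ and
$p^{\sigma\cat a}\in D_{|\sigma|}$. By lemma \ref{openlemma}(2) this
gives properness and preservation of the open relations.

For the other relations we verify $(\dagger)$. Let $x$ cover $N$.

\medskip
{\sc One step}. Suppose that $p$ is promising for $\tau$, that $D\in N$
is dense open, that $c'\geq1$, and that $\dot\varphi\in N$ is a name for
an element of $\prod_mK_m$. We will find $t\in p$ and a large
$A\subseteq\suc_p(t)$ such that for each $a\in A$ some condition in $D$
below $p_{t\cat a}$ is promising for a task of the form
$\tau\cat(c',\dot\varphi,j)$.

Let $\langle p^k:k\in\omega\rangle$ witness that $p$ is promising, and
let $(c,\dot\psi)$ be the majorant of $\tau$. Make the following choices
in $N$. For each $k$ pick $t_k\in p^k$ such that $C_k=\suc_{p^k}(t_k)$ is
large. For $a\in C_k$ pick $p^{k,a}\in D$ below $(p^k)_{t_k\cat a}$, and
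a decreasing sequence below $p^{k,a}$ that interprets $\dot\varphi$ and
the names in $\tau$. Let $\psi^{k,a}$ be the resulting interpretation of
$\dot\psi$. We claim that for some $k\geq|\tau|$ the set
$$C'_k=\{a\in C_k:\forall m\geq k\ \ m^c\psi^{k,a}_m(x)\leq1\}$$
is large.

In the case of $\fQ$, choose in $N$ numbers $\delta_k>0$ and
$r(k,0)<r(k,1)<\cdots$ such that $C_k$ has density at least $\delta_k$ in
each set $A_{|t_k|,r(k,i)}$. Apply lemma \ref{estimate}(2) to the random
variables $\psi^{k,a}$, where $a$ is uniformly distributed in
$C_k\cap A_{|t_k|,r(k,i)}$. For large $k$ there are infinitely many $i$
such that at least half of this set lies in $C'_k$. So $C'_k$ has upper
density at least $\delta_k/2$.

In the case of $\fS$ and $\Rbeta$, choose in $N$ functions
$u^{k,a}_m\in K^0_m$ within $2^{-m}$ of $\psi^{k,a}_m$. Still in $N$, use
lemma \ref{thin} to get infinite sets $B_k$ such that
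$[B_k]^{|t_k|+2}\subseteq C_k$ and $u^{k,a}_m$ takes at most $m+1$ values
on $[B_k]^{|t_k|+2}$. By lemma \ref{estimate}(1), this set is contained
in $C'_k$ for large $k$. The claim is proved.

Fix such a $k$, and put $t=t_k$ and $A=C'_k$. Let $a\in A$. The
interpretation chosen below $p^{k,a}$ meets $\tau$ at $m<k$ because
$p^{k,a}\leq p^k$. It meets $\tau$ at $m\geq k$ because $a\in C'_k$. The
interpretation $\varphi^*$ of $\dot\varphi$ belongs to $N$, so
$(c',\varphi^*)\sq_jx$ for some $j$. Thus $p^{k,a}$ is promising for
$\tau\cat(c',\dot\varphi,j)$.

\medskip
{\sc Fusion}. Enumerate the dense open sets of $N$, and all pairs
$(c',\dot\varphi)$ as above. Start with $p^\emptyset=p$ and
$\tau^\emptyset=\tau$. At a node $\sigma$ of length $n$, apply the step
to $p^\sigma$, $\tau^\sigma$, the $n$-th dense set and the $n$-th pair.
This defines $t^\sigma$, $A^\sigma$, and conditions $p^{\sigma\cat a}$
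promising for longer tasks $\tau^{\sigma\cat a}$. Let $q$ be given by
lemma \ref{fusion}. It is $N$-generic.

Suppose that $q\in G$, and consider a branch of $\Sigma$ along which
$p^\sigma\in G$. Fix $\sigma$ on this branch and $m\in\omega$. For a
sufficiently long $\rho\supseteq\sigma$ on the branch, $p^\rho$ decides
the $m$-th values of the names in $\tau^\sigma$. Since $p^\rho$ is
promising for a task extending $\tau^\sigma$, the task $\tau^\sigma$ is
met at $m$. Every pair $(c',\dot\varphi)$ occurs in one of these tasks,
so $x$ covers $N[G]$.
\end{proof}

\begin{lemma}\label{Snull}
$\fS$ forces that $2^\omega\cap V$ is null.
\end{lemma}
\begin{proof}
Let $\langle a_n:n\in\omega\rangle$ be the generic branch. For every
$y\in2^\omega\cap V$, each large set has a member on which $y$ is
constant. By density, $y$ is constant on infinitely many $a_n$. The set
of reals constant on $a_n$ has measure $2^{-n-1}$.
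\end{proof}

We turn to the effect of $\fQ$. For $L\in A_{n,r}$ and $y\in2^\omega$
write $L(y)=L(y\rest r)$. The idea of destroying strongly meager sets by
a generic sequence of finite coverings is due to Carlson \cite{Car}. The
next lemma is a version of theorem 8 of \cite{BS}.

\begin{lemma}\label{onto}
If $Y\subseteq2^\omega$ is infinite and $A\subseteq\bigcup_rA_{n,r}$ is
large, then $L[Y]=Z_n$ for some $L\in A$.
\end{lemma}
\begin{proof}
Fix $k\geq1$. For large $r$ the set $\{y\rest r:y\in Y\}$ contains $k$
distinct nonzero vectors. Any two of them are linearly independent. So
their images under a uniformly chosen linear map $L:\{0,1\}^r\to Z_n$ are
uniformly distributed and pairwise independent. The number of these
vectors sent to a given $u\in Z_n$ has mean $k/|Z_n|$, and its variance
is at most its mean. By Chebyshev's inequality it is zero with
probability at most $|Z_n|/k$.

Hence $L[Y]=Z_n$ with probability at least $1-|Z_n|^2/k$, and all such
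maps belong to $A_{n,r}$. Their density in $A_{n,r}$ therefore tends to
$1$, so one of them is in $A$.
\end{proof}

Let $\langle L_n:n\in\omega\rangle$ be the generic branch added by $\fQ$.
Define a homomorphism $\Lambda:2^\omega\to Z$ by
$\Lambda(y)=\langle L_n(y):n\in\omega\rangle$.

\begin{lemma}\label{kill}
If $X\subseteq2^\omega$ is uncountable, then $\fQ$ forces that
$\Lambda[X]$ is both $\Req$-covering and $\Rout$-covering.
\end{lemma}
\begin{proof}
For a code $(c,S)$ we have $S(n)\neq Z_n$ for almost all $n$. So it is
enough to prove the following. Given $p\in\fQ$ and names $\dot z_e$,
$e\in\omega$, for elements of $Z$, there are $x\in X$ and $q\leq p$ with
$$q\Vdash\forall e\ \exists^\infty n\ \ \dot L_n(x)=\dot z_e(n).$$
Take $N$ containing $p$, $X$ and the sequence of names, and let
$x\in X\setminus N$. Let $D_{e,k}$ be the set of conditions in $N$ that
force $\dot L_n(x)=\dot z_e(n)$ for some $n\geq k$. By the first
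paragraph of the proof of lemma \ref{treepres}, it suffices to show that
each $D_{e,k}$ is dense in $\fQ\cap N$.

Let $p'\in\fQ\cap N$ and put
$$Y=\{y\in X:p'\Vdash\forall n\geq k\ \ \dot L_n(y)\neq\dot z_e(n)\}.$$
Suppose that $Y$ is infinite. Choose $t\in p'$ of length $n\geq k$ with
$\suc_{p'}(t)$ large. By lemma \ref{onto} there is $L\in\suc_{p'}(t)$
with $L[Y]=Z_n$. Then $p'_{t\cat L}$ forces $\dot z_e(n)\notin Z_n$,
which is absurd.

So $Y$ is finite. As $Y\in N$, we get $Y\subseteq N$ and $x\notin Y$.
Hence there are $n\geq k$, $L\in A_n$ and $u=L(x)$ such that some
$p''\leq p'$ forces $\dot L_n=L$ and $\dot z_e(n)=u$. Since $n,L,u\in N$,
we can choose $p''$ in $N$. Then $p''\in D_{e,k}$.
\end{proof}

The next lemma holds for any sequence $L_n\in\bigcup_rA_{n,r}$, so it can
be used in every further extension.

\begin{lemma}\label{witness}
Let $X\subseteq2^\omega$.
\begin{enumerate}
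\item If $\Lambda[X]$ is $\Req$-covering, then $X$ is not strongly
  meager.
\item If $\Lambda[X]$ is $\Rout$-covering, then $X$ is not null additive.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let
$$H=\{y\in2^\omega:\exists^\infty n\ \ L_n(y)\text{ vanishes on some
$1$-block}\}.$$
The map $L_n$ is linear and onto, so it sends $\mu$ to the uniform
measure on $Z_n$. The $n$-th event in the definition of $H$ thus has
measure at most $w_n^{\,n}2^{-w_n}$. This is summable, so $H$ is null.

Let $y\in2^\omega$. Choose $x\in X$ such that $\Lambda(x)$ covers the
codes $(c,\Lambda(y))$, $c\geq1$. For every $c$ there is $n\geq c$ such
that $L_n(x+y)$ vanishes on a $c$-block, and hence on a $1$-block. So
$x+y\in H$. This shows that $X+H=2^\omega$.

(2) Choose $0=r_0<r_1<\cdots$ such that $L_n(y)$ depends only on
$y\rest r_{n+1}$. Suppose that $X$ is null additive. By Shelah's
characterization of null additive sets \cite{Sh95}, there are
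$H_n\subseteq2^{[r_n,r_{n+1})}$ with $|H_n|\leq2^n$ such that
$X=\bigcup_kX_k$, where
$$X_k=\{x\in X:\forall n\geq k\ \ x\rest[r_n,r_{n+1})\in H_n\}.$$
Put $S_k(n)=L_n[X_k]$. Then
$|S_k(n)|\leq2^{r_k}2^{n(n+1)/2}\leq w_n^{\,r_k+1}$. So the pairs
$(r_k+1,S_k)$, $k\in\omega$, are codes, and no member of $\Lambda[X]$
covers all of them.
\end{proof}

\section{An eventually different real}\label{sec:E}
The last forcing is used to increase $\non(\M)$. It is a variant of the
forcing used for this purpose in \cite{BJS}, called
${\mathbf{PT}}_{f,g}$ in \cite{BJ}. Lemmas \ref{read} and \ref{Ebound}
follow the usual arguments for it.

\begin{definition}
Let $p\subseteq\bigcup_k\prod_{n<k}h_n$ be a nonempty tree without
terminal nodes. The norm of a node $t\in p$ of length $n$ is
$\log_{g_n}|\suc_p(t)|$. We put $p\in\fE$ if for every $r$, all but
finitely many nodes of $p$ have norm at least $r$. The order is
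inclusion.
\end{definition}

Let $y\in\omega^\omega$. From every node $t$ of a condition that has at
least two successors, remove the successor $t\cat y(|t|)$. The result is
a condition. So the generic branch is eventually different from all
ground model functions, and $\fE$ makes $\omega^\omega\cap V$ meager.

Write $q\leq_\ell p$ if $q\leq p$ and the two trees have the same nodes
of length at most $\ell$. Say that $p$ has \emph{norm $\geq r$ above
$\ell$} if all its nodes of length at least $\ell$ have norm at least
$r$. A condition $p$ \emph{reads} a dense open set $D$ if there is a
level such that $p_t\in D$ for all nodes $t$ on this level. It reads a
name for a sequence of ground model objects if, for each term of the
sequence, it reads the set of conditions deciding that term. Reading
passes to stronger conditions.

\begin{lemma}\label{read}
Suppose that $p$ has norm $\geq r+1$ above $\ell$, and that
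$D_0,D_1,\dots$ are dense open. There is $q\leq_\ell p$ with norm
$\geq r$ above $\ell$ that reads every $D_i$. Moreover, $\fE$ is proper
and $\omega^\omega$-bounding.
\end{lemma}
\begin{proof}
First consider a single set $D$. Call $t\in p$ with $|t|\geq\ell$
\emph{good} if some $q\leq p_t$ with norm $\geq r$ above $|t|$ reads $D$.
If at least half of the successors of $t$ are good, then the union of
their witnesses shows that $t$ is good.

Suppose that some $t$ is not good. Starting from $t$ and keeping only the
successors that are not good, we obtain a condition $p'\leq p_t$. Take
$q\leq p'$ in $D$, and $s\in q$ extending $t$ such that $q$ has norm
$\geq r$ above $|s|$. Then $q_s$ shows that $s$ is good, a contradiction.
So all nodes of length $\ell$ are good, and the union of their witnesses
is as required.

For a sequence of sets put $p_0=p$ and $\ell_0=\ell$. Choose
$p_{i+1}\leq_{\ell_i}p_i$ that reads $D_i$ and has norm $\geq r+i$ above
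$\ell_i$. Then choose $\ell_{i+1}>\ell_i$ such that $p_{i+1}$ has norm
$\geq r+i+2$ above $\ell_{i+1}$. Let $q=\bigcap_ip_i$.

If $p\in N$ and the $D_i$ are the dense open sets in $N$, we can choose
each $p_i$ in $N$, and then $q$ is $N$-generic. Since levels are finite,
a condition that reads a name for an element of $\omega^\omega$ forces a
ground model bound for it.
\end{proof}

\begin{lemma}\label{Ebound}
$\fE$ is $w$-bounding.
\end{lemma}
\begin{proof}
Let $p$ read a name $\dot z$ for an element of $\prod_ng_n$. Fix $m$, and
a level $k\geq m$ on which $p$ decides $\dot z\rest m$. For $t\in p$ with
$|t|\leq k$ we define, going downward, a condition $p^{m,t}\leq p_t$ that
decides $\dot z\rest\min\{|t|+1,m\}$. If $|t|=k$, take $p_t$. If
$|t|=n<k$, group the successors $a$ of $t$ according to the value that
$p^{m,t\cat a}$ gives to $\dot z\rest\min\{n+1,m\}$. There are at most
$g_n^2$ groups. Let $p^{m,t}$ be the union of the conditions
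$p^{m,t\cat a}$ in a largest one.

Put $p^m=p^{m,\emptyset}$. Its norms are smaller than those of $p$ by at
most $2$. Since levels are finite, a subsequence of
$\langle p^m:m\in\omega\rangle$ converges level by level to a tree $q$.
The same bound on norms holds for $q$, so $q$ is a condition.

Let $t\in q$ have length $n$, and let $k\geq n$ be a level on which $p$
decides $\dot z(n)$. Some $p^m$ with $m>n$ agrees with $q$ up to level
$k$. So all nodes of $q$ on level $k$ above $t$ give the same value to
$\dot z(n)$. That is, $q_t$ decides $\dot z(n)$. There are at most $w_n$
nodes of length $n$.
\end{proof}

\begin{lemma}\label{Epres}
$\fE$ preserves $\Rmu$ and $\Rbeta$.
\end{lemma}
\begin{proof}
For $p\in\fE$ let $\lambda_p$ be the probability measure on $[p]$ that
chooses a successor uniformly at each node. If $p$ reads a name, then
every branch of $p$ evaluates it, and the name becomes a random variable
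on $([p],\lambda_p)$. If $p$ reads the names in a task $\tau$, let
$\varepsilon(p,\tau)$ be the probability that $\tau$ fails at some $m$.

We verify $(\dagger)$. Let $x$ cover $N$ and let $p$ be promising for
$\tau_0$. Enumerate the dense open sets of $N$ as $D_n$, and all pairs of
an exponent and a name in $N$ for an element of $\prod_mK_m$ as
$(c_n,\dot\varphi^n)$. We construct conditions $p_n\in N$ below $p$,
tasks $\tau_n$ and levels $\ell_0<\ell_1<\cdots$ such that
\begin{enumerate}
\item $p_n$ reads the names in $\tau_n$, and
  $\varepsilon(p_n,\tau_n)<1/2$,
\item $p_n$ decides the first $n$ values of these names on level
  $\ell_n$,
\item $p_{n+1}\leq_{\ell_n}p_n$ reads $D_n$ and has norm $\geq n$ above
  $\ell_n$,
\item $\tau_{n+1}=\tau_n\cat(c_n,\dot\varphi^n,j)$ for some $j$.
\end{enumerate}

{\sc First step}. Let $\langle p^k:k\in\omega\rangle$ witness that $p$ is
promising. In $N$ choose $q^k\leq p^k$ reading the names in $\tau_0$.
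Below $q^k$ the task is met at all $m<k$. Lemma \ref{estimate}(2),
applied to the majorant on the spaces $[q^k]$, gives
$\varepsilon(q^k,\tau_0)\to0$. Let $p_0=q^k$ for a large $k$.

{\sc Successor step}. Work in $N$. For each $k$ choose a level $\ell(k)$,
higher than the previous $\ell_i$'s, on which $p_n$ decides the first $k$
values of the names in $\tau_n$, and above which it has norm $\geq n+1$.
By lemma \ref{read} choose $q^k\leq_{\ell(k)}p_n$ that reads $D_n$ and
$\dot\varphi^n$ and has norm $\geq n$ above $\ell(k)$.

Let $\tau^k=\tau_n\cat(c_n,\dot\varphi^n,k)$. A failure of $\tau^k$ at
some $m<k$ is a failure of $\tau_n$, and it is determined on level
$\ell(k)$. So its $\lambda_{q^k}$-probability is at most
$\varepsilon(p_n,\tau_n)$. The majorant of $\tau^k$ does not depend on
$k$. By lemma \ref{estimate}(2), the $\lambda_{q^k}$-probability of a
failure at some $m\geq k$ tends to $0$. Hence
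$\varepsilon(q^k,\tau^k)<1/2$ for some $k\geq n$. Put $p_{n+1}=q^k$,
$\tau_{n+1}=\tau^k$ and $\ell_n=\ell(k)$.

{\sc Limit step}. By (3), $q=\bigcap_np_n$ is an $N$-generic condition
and $q\leq_{\ell_n}p_n$. By (1) and (2), the set of branches of $q$ along
which $\tau_n$ fails at some $m<n$ is clopen and has $\lambda_q$-measure
less than $1/2$. These sets increase with $n$. So the set $F$ of branches
along which all tasks are met everywhere is closed, and
$\lambda_q(F)\geq1/2$.

For $t\in q$ let $\pi(t)$ be the conditional probability of $F$, given
that the branch passes through $t$. Let
$$q'=\{t\in q:\forall i\leq|t|\ \ \pi(t\rest i)\geq2^{-i-1}\}.$$
The number $\pi(t)$ is the average of the values of $\pi$ at the
successors of $t$. So if $t\in q'$ has length $n$, then at least a
fraction $2^{-n-2}\geq1/g_n$ of its successors belong to $q'$. Norms drop
by at most $1$, and $q'\in\fE$. Every node of $q'$ lies on a branch from
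$F$, so $[q']\subseteq F$. Thus $q'$ forces that every $\tau_n$ is met
everywhere. By (4) it also forces that $x$ covers $N[G]$.
\end{proof}

\section{The models}
The following table collects lemmas \ref{openlemma}, \ref{bounding},
\ref{classical}, \ref{treepres}, \ref{read}, \ref{Ebound} and
\ref{Epres}. A plus sign means that the forcing preserves the relation,
provably in $\ZFC$, and for every $\beta$ in the case of $\Rbeta$.
$$\begin{array}{c|cccccc}
&\Rcat&\Runb&\Req&\Rout&\Rbeta&\Rmu\\ \hline
\fQ&+&+&+&+&+&+\\
\fS&+&+&+&+&+& \\
\fC&+&+&+&+& & \\
\fE& &+&+&+&+&+\\
\fL& & &+&+&+&+\\
\fB& &+& &+&+&+
\end{array}$$

\begin{proof}[Proof of theorem \ref{iter}]
Let $V_\alpha$ be the model obtained after $\alpha$ steps. The iterands
are proper and have size at most continuum, so the standard facts about
such iterations apply (\cite{Sh98}, chapter III). Cardinals are
preserved, and $2^{\aleph_0}=\aleph_2$ in $V_{\omega_2}$. Every set of
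$\aleph_1$ reals in $V_{\omega_2}$ belongs to some $V_\alpha$ with
$\alpha<\omega_2$. Over $V_\alpha$, the rest of the forcing is equivalent
to a countable support iteration of the same forcings. By theorem
\ref{pres}, if all members of $\A\cup\{\fQ\}$ preserve $\sq$, then a
$\sq$-covering set of $V_\alpha$ is $\sq$-covering in $V_{\omega_2}$.

(1) Let $X\subseteq2^\omega$ have size $\aleph_1$. Choose $\alpha$ such
that $X\in V_\alpha$ and the next iterand is $\fQ$. By lemma \ref{kill},
$\Lambda[X]$ is $\Req$-covering and $\Rout$-covering in $V_{\alpha+1}$.
All six forcings preserve $\Rout$. By lemma \ref{witness}(2), $X$ is not
null additive in $V_{\omega_2}$. Subsets of null additive sets are null
additive, so all such sets are countable. The values of $\add(\N)$ and
$\gd$ follow from $(\ast)$.

(2) If $\fB\notin\A$, then all iterands preserve $\Req$. By lemma
\ref{witness}(1), the set $X$ above is not strongly meager in
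$V_{\omega_2}$. So the Dual Borel Conjecture holds and
$\cov(\N)=\aleph_1$. If $\fB\in\A$, then random reals are added cofinally
often. Hence $\cov(\N)=\aleph_2$ and the conjecture fails.

(3) If $\fL\in\A$, then dominating reals are added cofinally often.
Otherwise $\omega^\omega\cap V$ remains $\Runb$-covering.

(4) Each of $\fB$, $\fL$ and $\fE$ gives $\non(\M)=\aleph_2$. For the
first two this follows from (2) and (3), and $\fE$ makes the old reals
meager. If none of them is used, then $2^\omega\cap V$ remains
$\Rcat$-covering.

(5) If $\fC\in\A$, then $\cov(\M)=\aleph_2$. Otherwise $2^\omega\cap V$
remains $\Rbeta$-covering for $\beta(m)=m$. By lemma \ref{smz} this set
of size $\aleph_1$ does not have strong measure zero, so
$\cov(\M)=\aleph_1$.

(6) Each of $\fC$ and $\fS$ gives $\non(\N)=\aleph_2$, by (5) and by
lemma \ref{Snull} respectively. If neither is used, then $2^\omega\cap V$
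remains $\Rmu$-covering.

(7) The condition is necessary by $(\ast)$, (3) and (5). Suppose that it
holds, and let $X\subseteq2^\omega$ have size $\aleph_1$. Choose $\alpha$
such that $X\in V_\alpha$ and the next iterand is $\fL$. After forcing
with $\fL$, no uncountable ground model set has strong measure zero
(\cite{Lav}, see \cite{Woh}, lemma 2.15). By lemma \ref{smz} there is
$\beta\in V_{\alpha+1}$ such that $X$ is $\Rbeta$-covering in
$V_{\alpha+1}$. All iterands preserve $\Rbeta$, so by the same lemma $X$
does not have strong measure zero in $V_{\omega_2}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
The implications from left to right hold in every model, by $(\ast)$. If
the assignment has $\gd=\aleph_1$ or $\add(\N)=\aleph_2$, then none of
the four inequalities holds, and any model realizing it will do.

Otherwise $\add(\N)=\aleph_1$ and $\gd=\cof(\M)=\cof(\N)=\aleph_2$. Put
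$\fB$, $\fL$, $\fE$, $\fC$, $\fS$ into $\A$ exactly when the value
$\aleph_2$ is assigned to $\cov(\N)$, $\gb$, $\non(\M)$, $\cov(\M)$,
$\non(\N)$, respectively. Since the assignment is admissible, these five
cardinals take the assigned values in the model of theorem \ref{iter},
and so does $\add(\M)$. Parts (1), (2) and (3) follow from parts (7), (2)
and (1) of that theorem. Finally, $\add(\M)<\gb$ is equivalent to
$\cov(\M)<\gb$, and meager additive sets have strong measure zero. So (4)
follows from (1).
\end{proof}

Every proper forcing with the Laver property preserves $\Req$, $\Rout$
and $\Rbeta$. Such forcings, of size at most continuum, can therefore be
inserted into our iterations without destroying any of the conjectures.
For instance, take $\A=\{\fL\}$ and use Mathias forcing at the stages of
cofinality $\omega_1$. This gives both conjectures together with
${\mathfrak h}=\aleph_2$.

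Theorem \ref{main} does not describe which values above $\aleph_2$ are
possible, and it does not cover cardinals outside the diagram. In
particular, we do not know whether the Dual Borel Conjecture implies that
the reaping number is greater than $\aleph_1$.

\end{document}
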